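\documentclass[reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Prob}{\mathbb{P}}

\title{A short proof of the approximate Itai--Zehavi conjecture for random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Itai--Zehavi conjecture predicts that a $d$-vertex-connected graph has $d$ independent spanning trees at every root. Hollom, Lichev, Mond, Portier and Wang proved it asymptotically for $G(n,p)$ and $G(n,d)$ when the average degree is $\omega(\log n)$, and found $\lfloor d/4\rfloor$ such trees at almost every root of $G(n,d)$ for all $d\ge4$. We give short proofs of these results. In $G(n,p)$, one greedy procedure covers the whole range of $p$. In sparse random regular graphs, a direct exploration gives $\lfloor (d-1)/3\rfloor$ trees at every root, with no use of contiguity, enumeration or eigenvalues.
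\end{abstract}

\maketitle

\section{Introduction}

By Menger's theorem, each vertex of a $d$-vertex-connected graph sends $d$ internally disjoint paths to any prescribed vertex $r$. One may ask whether the paths can be chosen for all vertices at once so that they fit together into $d$ trees. Spanning trees $T_1,\ldots,T_k$ are called \emph{independent spanning trees} (\emph{ISTs}) rooted at $r$ if, for each $v\neq r$, their $k$ paths from $v$ to $r$ are distinct and no two of them share an internal vertex.

\begin{conjecture}[Itai and Zehavi~\cite{IZ}]\label{conj:IZ}
A $d$-vertex-connected graph has $d$ ISTs rooted at any given vertex.
\end{conjecture}

This is known for $d\le 4$~\cite{CM,CLY,IR,IZ}. For larger $d$, lower bounds can be obtained from disjoint connected dominating sets. These give $\Omega(d/(\log n)^2)$ ISTs in general $n$-vertex graphs~\cite{CGGHK}, and $(1-o(1))d/\log d$ ISTs in pseudorandom $d$-regular graphs~\cite{DK}. Dragani\'c and Krivelevich~\cite{DK} asked for a number of trees linear in the degree in random graphs. Hollom, Lichev, Mond, Portier and Wang~\cite{HLMPW} answered with two theorems, both of which we reprove. The first is about Erd\H{o}s--R\'enyi graphs.

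\begin{thm}\label{thm:a}
Let $p=p(n)\in[0,1]$ satisfy $np=\omega(\log n)$. With high probability, every vertex of $G(n,p)$ is the root of $(1-o(1))np$ ISTs.
\end{thm}

The second is about random regular graphs, and we obtain it in a stronger form.

\begin{thm}\label{thm:b}
Let $d=d(n)\in[4,n-1]$. With high probability, every vertex of $G(n,d)$ is the root of $\lfloor (d-1)/3\rfloor\ge\lfloor d/4\rfloor$ ISTs. If $d=\omega(\log n)$, then with high probability every vertex is the root of $(1-o(1))d$ ISTs.
\end{thm}

In~\cite{HLMPW}, the first assertion is proved with $\lfloor d/4\rfloor$ trees and for $(1-o(1))n$ roots, and it is remarked that a more technical argument might reach the constant $1/3$. That proof passes to a union of random perfect matchings through a contiguity theorem~\cite{HLMPW2}. It then bounds the diameters of cubic subgraphs, repairs the conflicts between their breadth-first search trees, and finally reduces odd $n$ to even $n$. None of these steps is needed here.

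The other closely related work is by Dragani\'c, Frankston, Krivelevich, Pokrovskiy and Yepremyan~\cite{DFKPY}. They find exactly $\delta(G)$ ISTs in $G\sim G(n,p)$ for $C(\log n)/n\le p\le0.99$. Through a theorem on $(n,d,\lambda)$-graphs, they also find $(1-\eps)d$ ISTs in $G(n,d)$ for $d\ge d_0(\eps)$. These bounds are stronger than ours where they apply, but they do not give Theorem~\ref{thm:b} for small $d$.

Apart from the Chernoff bound, we quote only the standard embedding of $G(n,p)$ into $G(n,d)$. As in~\cite{DFKPY,HLMPW}, it serves to carry Theorem~\ref{thm:a} over to regular graphs of large degree.

\subsection{Outline of the proofs.}
Following~\cite{HLMPW}, we grow disjoint \emph{core sets} $C_1,\ldots,C_k$ from the root. The path from $v$ to $r$ in $T_i$ takes a short route to $C_i$, avoiding the other core sets, and then stays in $C_i$. It therefore suffices to keep the $k$ routes from each vertex disjoint.

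\medskip\noindent\textbf{Erd\H{o}s--R\'enyi random graphs.}
The routes have length at most two, as in~\cite{DFKPY,HLMPW}. The core sets are paths, as in~\cite{DFKPY}, whose authors note that their argument shortens if only an asymptotic bound is sought. Both papers use several rounds of sprinkling, perfect matchings in auxiliary random bipartite graphs, and a separate argument for large $p$. We remove all three. The paths are grown inside a small set fixed in advance, so the pairs needed later stay unexposed. Every vertex then has $\eps np$ neighbours to spare, so its routes can be picked greedily.

\medskip\noindent\textbf{Random regular graphs.}
For $d\le(\log n)^2$, we take core sets of size $n^{1-o(1)}$, so large that routes of length $O(\sqrt{\log n})$ suffice. Cycles of this length are isolated, and the routes can avoid their edges altogether. Then \emph{two routes that leave a vertex along different edges never meet again}, and there are no conflicts to repair.

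To make the first edges different, each vertex sets aside three of its edges for each tree. This is possible because the core sets are grown so that no outside vertex has two neighbours in their union. The non-backtracking walks along the edges set aside for $T_i$ at least double in number at each step, so one of them soon reaches $C_i$.

\subsection{Notation and terminology.}
We write $[k]=\{1,\ldots,k\}$, and $N(v)$ for the set of neighbours of $v$. The graph $G(n,p)$ contains each pair of $V=[n]$ independently with probability $p$. The graph $G(n,d)$ is uniform among simple $d$-regular graphs on $V$, where $dn$ is always even. Throughout, $n$ is large, and \emph{with high probability} means with probability $1-o(1)$. A walk is \emph{non-backtracking} if it never uses the same edge in two consecutive steps. We describe a tree $T_i$ by giving the parent of each vertex $v\ne r$, and write $P_i(v)$ for its path from $v$ to $r$.

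\subsection{Organisation of the paper.}
Section~\ref{sec:prelims} collects the probabilistic tools. Theorems~\ref{thm:a} and~\ref{thm:b} are proved in Sections~\ref{sec:Gnp} and~\ref{sec:Gnd}, respectively, and Section~\ref{sec:conclusion} discusses the limits of the method.

\section{General preliminaries}\label{sec:prelims}

\noindent\textbf{Chernoff bound.}
We need only the lower tail; see~\cite[Theorem~2.1]{JLR}.

\begin{lemma}\label{lem:Chernoff}
If $X$ is binomial with mean $\mu>0$ and $t\ge0$, then $\Prob(X\le\mu-t)\le\exp(-t^2/(2\mu))$.
\end{lemma}

\noindent\textbf{Comparison of random graphs.}
The next statement is the lower half of the sandwich conjecture of Kim and Vu~\cite{KV}. It was proved for $d=o(n)$ in~\cite{DFRS} and in full by Gao, Isaev and McKay~\cite{GIM}; see also~\cite{BIM}.

\begin{theorem}\label{thm:sandwich}
If $d=\omega(\log n)$ and $d\le n-1$, then for some $p=(1-o(1))d/n$ the graphs $G(n,p)$ and $G(n,d)$ can be coupled so that $G(n,p)\subseteq G(n,d)$ with high probability.
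\end{theorem}

\noindent\textbf{Exploring a random regular graph.}
We use the configuration model~\cite{Bol}. Give each vertex $d$ half-edges. A partition of the half-edges into pairs is a \emph{simple pairing} if the multigraph it defines is simple. Let $\Pi$ be a uniformly random simple pairing. Its graph is distributed as $G(n,d)$, and we identify pairs with edges.

We reveal $\Pi$ one pair at a time, by asking for the partner of a \emph{free} half-edge, that is, one in no known pair. All arbitrary choices follow a fixed ordering. Conditioning on the history is then the same as conditioning on the known pairs belonging to $\Pi$. The following estimate is a standard instance of McKay's switching method~\cite{McK}.

\begin{lemma}\label{lem:switch}
Let $4\le d\le n/12$, and condition on $M\subseteq\Pi$, where $M$ is a set of at most $n/2$ pairs. For every free half-edge $a$ and every set $Y$ of free half-edges,
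\[
\frac{|Y|-3d^2}{dn}\le\Prob(\text{the partner of $a$ is in $Y$})\le\frac{2|Y|}{dn}.
\]
\end{lemma}

\begin{proof}
There are $F\ge3dn/4$ free half-edges. Fix a free $b\neq a$, and let $x,y$ be the vertices of $a,b$. In a simple pairing containing $M\cup\{ab\}$, choose a pair $a'b'\notin M$, with an order, such that $a'$ is not at a vertex of $\{x\}\cup N(x)$ and $b'$ is not at a vertex of $\{y\}\cup N(y)$. There are at least $F-2d(d+1)\ge F-3d^2$ choices. Replacing $ab,a'b'$ by $aa',bb'$ gives a simple pairing containing $M$, from which the original pairing and the choice can be recovered. Hence $ab\in\Pi$ with conditional probability at most $1/(F-3d^2)\le2/(dn)$.

Summing over $b\in Y$ gives the upper bound. Summing over the free $b\notin Y$ shows that the partner is in $Y$ with probability at least $(|Y|-3d^2)/(F-3d^2)$, which gives the lower bound.
\end{proof}

The upper bound has two consequences, valid as long as at most $n/2$ pairs are known. All our explorations involve only $o(n)$ pairs.
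\begin{itemize}
\item[\textbf{E1}] Any $j$ given pairs all belong to $\Pi$ with probability at most $(2/(dn))^j$.
\item[\textbf{E2}] Suppose that we reveal at most $T$ new pairs, naming a set of at most $w$ vertices before each step. The probability that at least $j$ steps lead into the named set is at most $\binom Tj(2w/n)^j\le(6Tw/(jn))^j$.
\end{itemize}

\section{Proof of Theorem~\ref{thm:a}: ISTs in Erd\H{o}s--R\'enyi graphs}\label{sec:Gnp}

\begin{proof}[Proof of Theorem~\ref{thm:a}]
Set
\[
d=np,\qquad \eps=6\sqrt{(\log n)/d}=o(1),\qquad k=\lfloor(1-4\eps)d\rfloor,\qquad \ell=\lceil\eps/p\rceil .
\]
Fix a root $r$. We construct $k$ ISTs rooted at $r$ with failure probability $O(n^2\e^{-\eps^2d/8})=o(1/n)$. A union bound over $r$ then proves the theorem.

Split $V\setminus\{r\}$ into a set $R$ of size $\lceil2\eps n\rceil$ and the remainder $W$. The number of neighbours of a given vertex in $W$ is binomial, with mean between $(1-2\eps)d-3$ and $d$. By Lemma~\ref{lem:Chernoff}, with probability at least $1-n\e^{-\eps^2d/8}$,
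\begin{equation}\label{eq:degree}
|N(v)\cap W|\ge k+\eps d\qquad\text{for every }v\in V.
\end{equation}
We do not condition on this event, but give up if we see it violated.

\medskip\noindent\textbf{Phase 1. Growing the core sets.}
Expose the pairs at $r$ and choose distinct $v_1,\ldots,v_k\in N(r)\cap W$. For each $i$ in turn, grow a path $C_i$ on $\ell$ vertices starting from $v_i$. At each step, expose the pairs from its current end to the unused vertices of $R$, and move to any neighbour found. There are $k(\ell-1)\le\eps n$ steps in all, so at least $\eps n$ vertices of $R$ are always unused. Each step therefore fails with probability at most $(1-p)^{\eps n}\le\e^{-\eps d}$.

Let $X=W\setminus\{v_1,\ldots,v_k\}$. This set is disjoint from the core sets, and no pair between $X$ and a core set has been exposed.

\medskip\noindent\textbf{Phase 2. Choosing the routes.}
For $v\ne r$, let $I(v)$ be the set of $i\in[k]$ such that $C_i$ contains neither $v$ nor a neighbour of $v$. We seek distinct vertices $w_i(v)\in N(v)\cap X$, for $i\in I(v)$, such that $w_i(v)$ has a neighbour in $C_i$.

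Fix $v$, condition only on Phase~1, and expose the pairs at $v$. At most $k-|I(v)|$ of $v_1,\ldots,v_k$ are adjacent to $v$, so~\eqref{eq:degree} gives $|N(v)\cap X|\ge|I(v)|+\eps d$. Choose the vertices $w_i(v)$ one after another. When $i$ is considered, at least $\eps d$ vertices of $N(v)\cap X$ are still available. The pairs joining them to $C_i$ are unexposed, since $v\notin C_i$ and the core sets are disjoint. So the choice fails with probability at most $(1-p)^{\eps d\ell}\le\e^{-\eps^2d}$. A union bound over $v$ and $i$ gives the stated failure probability.

\medskip\noindent\textbf{Phase 3. Assembling the trees.}
Start $T_i$ with the path $C_i$ and the edge $rv_i$. Attach each remaining vertex that has a neighbour in $C_i$ to one such neighbour. Every vertex $v$ still left has $i\in I(v)$; attach it to $w_i(v)$. Each internal vertex of $P_i(v)$ lies in $C_i$ or equals $w_i(v)$, and $P_i(v)$ ends with the edge $v_ir$. Hence the trees are independent.
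\end{proof}

\section{Proof of Theorem~\ref{thm:b}: ISTs in random regular graphs}\label{sec:Gnd}

Adding edges preserves ISTs, so Theorems~\ref{thm:a} and~\ref{thm:sandwich} give the second assertion of Theorem~\ref{thm:b}. They also give the first when $d>(\log n)^2$. By passing to subsequences, it remains to prove the following.

\begin{theorem}\label{thm:sparse}
Let $4\le d\le(\log n)^2$ and $k=\lfloor(d-1)/3\rfloor$. With high probability, every vertex of $G(n,d)$ is the root of $k$ ISTs.
\end{theorem}

Let $G$ be the graph of $\Pi$, and set
\[
s=\big\lceil3\sqrt{\log_2n}\,\big\rceil,\qquad m=\lfloor2^{-s}n\rfloor .
\]
Then $2^s$ exceeds every fixed power of $\log n$, while $(sd)^{O(s)}=n^{o(1)}$. Call a cycle \emph{short} if its length is at most $7s$. Call a half-edge \emph{clean} if no non-backtracking walk of length at most $3s$ starting with it uses an edge of a short cycle. The familiar fact that short cycles are far apart will be used in the following form.

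\begin{lemma}\label{lem:clean}
With high probability, every vertex has at most two half-edges that are not clean.
\end{lemma}

\begin{proof}
Suppose that $v$ has three. Take the three corresponding walks, each stopped just after an edge of a short cycle, together with those cycles. Their union has $j\le31s$ vertices and minimum degree at least $2$, and $v$ has degree at least $3$ in it. So it has at least $j+1$ edges. By \textbf{E1}, such a subgraph exists with probability at most
\[
\sum_{j\le31s}n^j(jd)^{2(j+1)}\Big(\frac2{dn}\Big)^{j+1}=\frac1n\sum_{j\le31s}(2j^2d)^{j+1}=n^{-1+o(1)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Fix a root $r$. The first two phases below fail with probability $o(1/n)$, so with high probability they succeed for all roots. The third phase is deterministic, and is the only one that uses Lemma~\ref{lem:clean}.

\medskip\noindent\textbf{Phase 1. Growing the core sets.}
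A vertex is \emph{seen} once it is incident with a revealed pair. A revealed pair is a \emph{collision} if it leads to a vertex that was already seen. Otherwise it leads from some $u$ to a new vertex, and we call $u$ the \emph{predecessor} of that vertex.

Reveal the pairs at $r$, none of which is a collision. Let $A_1,\ldots,A_k$ be disjoint triples of neighbours of $r$, and let $C_1,\ldots,C_k$ be empty. Now run $m$ rounds. In each round, do the following for $i=1,\ldots,k$, aborting if $A_i$ is empty.
\begin{itemize}
\item Remove a vertex $u$ from $A_i$ and \emph{test} it, that is, reveal all remaining pairs at $u$.
\item If no collision revealed so far is incident with $u$, add $u$ to $C_i$ and add two of its $d-1$ newly seen neighbours to $A_i$. Otherwise \emph{discard} $u$.
\end{itemize}
By the end of round $t\ge1$, at most $td^2$ pairs have been revealed and at most $td^2$ vertices seen. When the process stops, let $M$ be the set of revealed pairs and let $C=\{r\}\cup C_1\cup\dots\cup C_k$. The sets $C_i\cup A_i$ are pairwise disjoint, and each vertex of $C_i\cup A_i$ has its predecessor in $C_i\cup\{r\}$.

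All pairs at $C$ are in $M$ and none of them is a collision. So each edge meeting $C$ joins a vertex to its predecessor, and it follows that
\begin{equation}\label{eq:sparse}
|N(v)\cap C|\le1\quad\text{for }v\notin C,\qquad\qquad |N(v)\cap C|\le3\quad\text{for }v\in C\setminus\{r\}.
\end{equation}
Indeed, in the first case only the predecessor of $v$ can be a neighbour in $C$. In the second case there are also the two vertices added when $v$ was tested.

\begin{claim}\label{cl:grow}
With probability $1-o(1/n)$, the process does not abort, and at the end each $A_i$ carries at least $m$ free half-edges.
\end{claim}

\begin{proof}
We first show that, for every $t\le m$, the first $t$ rounds contain at most $\max\{1,t/8\}$ collisions. If this fails, then for $j=\max\{2,\lceil t/8\rceil\}$ the first $8j$ rounds contain at least $j$ collisions. By \textbf{E2} with $T=w=8jd^2$, the probability of failure is at most
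\[
\sum_{j=2}^m\Big(\frac{384jd^4}{n}\Big)^j=n^{-2+o(1)}.
\]
Here each term with $j\le(\log n)^2$ is at most $n^{-2+o(1)}$, and every other term is at most $2^{-j}$.

After $t$ rounds we have $|A_i|=3+t-2b$, where $b$ is the number of vertices discarded from $A_i$. A collision causes at most two discards, so $b\le\min\{t,2\}$ or $b\le t/4$. Thus $A_i$ is non-empty after every round, and $|A_i|\ge m/2$ at the end. The vertices of $A_i$ are untested, so the only revealed pairs at them are collisions and pairs to predecessors. This leaves at least $(d-1)m/2-2\cdot m/8\ge m$ free half-edges.
\end{proof}

The next claim ensures that a walk outside $C$ keeps meeting unrevealed pairs.

\begin{claim}\label{cl:fresh}
With probability $1-o(1/n)$, every path of length $s$ in $G-C$ contains a pair outside $M$.
\end{claim}

\begin{proof}
Fix a set $J$ of $s$ pairs forming a path. There are at most $n^{s+1}d^{2s}$ choices, and by \textbf{E1} each lies in $\Pi$ with probability at most $(2/(dn))^s$. Condition on $J\subseteq\Pi$ and run Phase~1.

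Suppose that $J\subseteq M$ and $J$ avoids $C$. Then every pair of $J$ has a tested end, so at least $s/2$ vertices of $J$ were tested. Each of them was reached from its predecessor in $C$, hence by a pair outside $J$. By \textbf{E2} with $T=md^2$, $w=s+1$ and $j=\lceil s/2\rceil$, this has conditional probability at most $(24d^22^{-s})^{s/2}$. Summing over $J$, the claim fails with probability at most
\[
n(2d)^s(24d^22^{-s})^{s/2}=n(96d^42^{-s})^{s/2}\le n2^{-s^2/4}\le n^{-5/4}.\qedhere
\]
\end{proof}

\noindent\textbf{Phase 2. Finding the routes.}
Condition on an outcome of Phase~1 satisfying both claims; this outcome determines whether they hold. We colour some of the half-edges whose partners lie outside $C$, and $M$ tells us which half-edges these are. By~\eqref{eq:sparse}, a vertex outside $C$ has at least $d-1\ge3k$ of them, and we give each colour $i\in[k]$ to three. A vertex of $C_j$ has at least $d-3\ge3(k-1)$ of them, and we give each colour $i\ne j$ to three. No half-edge receives two colours.

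An \emph{$i$-walk} is a non-backtracking walk in which every step leaves its vertex through a half-edge of colour $i$. After its first step, an $i$-walk stays outside $C$ and can always be extended in at least two ways. For a half-edge $a$ of colour $i$, let $B(a)$ be the union of the $i$-walks of length at most $3s$ that start with $a$.

\begin{claim}\label{cl:hit}
With probability $1-o(1/n)$, for every $i$ and every half-edge $a$ of colour $i$, if $B(a)$ is a tree then it meets $A_i$.
\end{claim}

\begin{proof}
Fix $a$ and reveal $B(a)$ by extending the walks one step at a time. This involves at most $3^{3s}=n^{o(1)}$ pairs. Suppose that $B(a)$ is a tree. Then at least $2^{2s-1}$ of the walks have length $2s$, and they have different ends. Extend each by $s$ further steps. The extensions are edge-disjoint paths in $G-C$, so by Claim~\ref{cl:fresh} we reveal at least $2^{2s-1}$ new pairs.

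Until $A_i$ is met, it keeps its $m$ or more free half-edges. By Lemma~\ref{lem:switch}, each new pair then leads to $A_i$ with conditional probability at least $(m-3d^2)/(dn)\ge2^{-s-1}/d$. The probability of revealing $2^{2s-1}$ new pairs without meeting $A_i$ is therefore at most $\exp(-2^{s-2}/d)=n^{-\omega(1)}$. There are at most $dn$ choices of $a$.
\end{proof}

\noindent\textbf{Phase 3. Assembling the trees.}
Assume that the conclusions of Lemma~\ref{lem:clean} and of the three claims hold. Let $D_i$ be the digraph with an arc from $x$ to $y$ whenever $xy$ is an edge on no short cycle whose half-edge at $x$ has colour $i$. No arc enters $C$.

Let $v\notin C_i\cup A_i\cup\{r\}$. One of its three half-edges of colour $i$, say $a$, is clean. Then $B(a)$ has radius at most $3s$ and contains no short cycle, so it is a tree, and by Claim~\ref{cl:hit} it meets $A_i$. Since $a$ is clean, this gives a directed path of length at most $3s$ from $v$ to $A_i$ in $D_i$. Let the parent of $v$ in $T_i$ be the next vertex on a shortest directed path from $v$ to $A_i$ in $D_i$. For $v\in C_i\cup A_i$, let the parent be the predecessor of $v$.

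This defines a spanning tree. The path $P_i(v)$ begins with a directed path $Q_i(v)$ in $D_i$ of length at most $3s$, which is trivial if $v\in C_i\cup A_i$, and then continues inside $C_i\cup\{r\}$. All vertices of $Q_i(v)$ other than $v$ lie outside $C$.

Let $i\ne j$. Since the core sets are disjoint, a common internal vertex of $P_i(v)$ and $P_j(v)$ would lie on both $Q_i(v)$ and $Q_j(v)$. These two paths leave $v$ through half-edges of different colours, so their union would contain a cycle of length at most $6s$. This is impossible, as none of their edges lies on a short cycle. Finally, $P_i(v)$ is the single edge $vr$ only if $v\in C_i\cup A_i$, which holds for at most one $i$. Thus $T_1,\ldots,T_k$ are independent.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

The factor $3$ in Theorem~\ref{thm:sparse} comes from giving each tree three half-edges at every vertex, although only one leads to the parent. With two, a non-backtracking walk may have a single continuation, and the doubling in Claim~\ref{cl:hit} is no longer guaranteed. For large $d$, the loss is removed asymptotically in~\cite{DFKPY}. To our knowledge, it remains open whether $G(n,d)$ has $d$ ISTs with high probability for fixed $d\ge5$, as conjectured in~\cite{HLMPW}. Here all vertices would have to use all their edges to reach their $d$ parents, so none could be held in reserve.

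\end{document}
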